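\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}

\nc{\Bun}{\on{Bun}}
\nc{\hBun}{\widehat{\on{Bun}}}
\nc{\LS}{\on{LS}}
\nc{\Gr}{\on{Gr}}
\nc{\IC}{\on{IC}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Dhalf}{\Dmod_{\frac{1}{2}}(\Bun_G)}
\nc{\QCoh}{\on{QCoh}}
\nc{\IndCoh}{\on{IndCoh}}
\nc{\Vect}{\on{Vect}}
\nc{\Rep}{\on{Rep}}
\nc{\Nilp}{{\on{Nilp}}}
\nc{\Ran}{{\on{Ran}}}
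\nc{\Betti}{{\on{Betti}}}
\nc{\Poinc}{{\on{Poinc}}}
\nc{\CHom}{\mathcal{H}om}
\nc{\oblv}{\mathbf{oblv}}
\nc{\cG}{{\check G}}
\nc{\BA}{\mathbb A}
\nc{\BC}{\mathbb C}
\nc{\BD}{\mathbb D}
\nc{\BG}{\mathbb G}
\nc{\BL}{\mathbb L}
\nc{\BP}{\mathbb P}
\nc{\BQ}{\mathbb Q}
\nc{\Lc}{\BL_{G,\on{coarse}}}
\nc{\LcB}{\BL^{\Betti}_{G,\on{coarse}}}
\nc{\CA}{\mathcal A}
\nc{\CE}{\mathcal E}
\nc{\CF}{\mathcal F}
\nc{\CH}{\mathcal H}
\nc{\CK}{\mathcal K}
\nc{\CM}{\mathcal M}
\nc{\CN}{\mathcal N}
\nc{\CO}{\mathcal O}
\nc{\CQ}{\mathcal Q}
\nc{\CW}{\mathcal W}
\nc{\CY}{\mathcal Y}
\nc{\bi}{\mathbf i}
\nc{\bN}{\mathbf N}
\nc{\bS}{\mathbf S}
\nc{\sP}{\mathsf P}
\nc{\sfe}{\mathsf e}
\nc{\fp}{\mathfrak p}
\nc{\ppart}{(\!(t)\!)}
\nc{\qqart}{[\![t]\!]}

\begin{document}

\title{A short construction of the geometric Langlands functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gaitsgory and Raskin that the coarse Langlands functor
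takes compact objects to objects that are bounded below. This is the theorem by which the geometric
Langlands functor is constructed. We treat both the de Rham and the Betti setting. The proof does not
use the t-exactness of the Whittaker coefficient on sheaves with nilpotent singular support, and in the
de Rham setting it does not use the theory of such sheaves at all.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The existence of the geometric Langlands functor depends on one cohomological estimate,
\cite[Theorem 1.6.2]{GR}. The purpose of this paper is to give a simpler proof of that estimate and of its
Betti counterpart, \cite[Theorem 3.4.4]{GR}, for every reductive group and every genus.

\ssec{The de Rham setting}

\sssec{}

Fix a smooth projective curve $X$ and a connected reductive group $G$ over a field $k$ of characteristic $0$.
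The category $\QCoh(\LS_\cG)$ acts on the automorphic category $\Dhalf$. Acting on the vacuum Poincar\'e
object $\Poinc$ and passing to the right adjoint, one obtains
$$\Lc:\Dhalf\to \QCoh(\LS_\cG).$$
The estimate says that $\Lc(\CF)$ is bounded below whenever $\CF$ is compact. It follows formally that $\Lc$
lifts to a functor $\BL_G$ with values in $\IndCoh_\Nilp(\LS_\cG)$.

\sssec{}

The only complete proof that we know of is the one in \cite{GR}. It tests boundedness at all field-valued
points of $\LS_\cG$. The structure theory of \cite{AGKRRV} then transfers the question to sheaves with nilpotent
singular support and to the stack of local systems with restricted variation. There one applies the theorem of
F\ae rgeman and Raskin \cite{FR} that the restricted version of $\Lc$ is t-exact up to a shift. That theorem requires the
t-exactness of the Whittaker coefficient on nilpotent sheaves, which is deduced in \cite{FR} from \cite{AGKRRV} and
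\cite{Lin}; a microlocal proof is given in \cite{NT}.

\sssec{}

We work instead with the whole of $\LS_\cG$ at once. Fix a point $x\in X$. An irreducible representation $V$ of $\cG$
gives a vector bundle $\CE_V$ on $\LS_\cG$ and a Hecke functor $H_V$ at $x$. For a perfect complex $\CQ$ on $\LS_\cG$,
adjunction gives
$$\CHom(\CE_V,\CQ\otimes \Lc(\CF))\simeq \CHom(H_V(\Poinc),\CQ\star \CF).$$
The theorem follows from this formula and three facts:

\begin{itemize}

\item The objects $H_V(\Poinc)$ are bounded above, uniformly in $V$. This comes from the local
Casselman--Shalika formula and Artin vanishing.

\item Compact objects, such as $\CQ\star\CF$, are bounded below. This comes from Verdier duality and a bound on the
dimension of $T^*(\Bun_G)$.

\item A lower bound on the left-hand side that is uniform in $V$, but may depend on $\CQ$, forces $\Lc(\CF)$ to be
bounded below. This comes from the resolution of the diagonal of $\BP^n$.

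\end{itemize}

Thus uniformity is needed only for the Hecke functors at a single point, where it is a local matter.
The only estimate needed for the Whittaker integral itself is that it is left t-exact up to \emph{some} shift, which
holds because $\Bun_N$ is of finite type.

\ssec{The Betti setting}

The uniform bound on $H_V(\Poinc)$ concerns regular holonomic D-modules, so it holds for Betti sheaves as well.
It shows at once that the coarse Betti functor is left t-exact up to a shift. It remains to see that compact objects
are bounded below. For this step we still need the results of \cite{AGKRRV} on the Beilinson projector, and we use them as in
\cite[Sects. 4.3--4.4]{GR}. We no longer need \cite{FR}, or a comparison of the de Rham and Betti restricted Langlands functors.

\ssec{Relation to earlier work}

\sssec{}

The local mechanism that we use is not new. In \cite[Sect. 7]{FR}, Iwahori--Whittaker averaging and the
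Casselman--Shalika formula are used to show that Hecke functors are t-exact on the tempered category. \lemref{l:Artin}
below is the holonomic half of that argument, and the use of cleanness together with Artin vanishing goes back at least to
\cite{BBM}. See \cite{Ta} for recent Betti versions. \lemref{l:factor} makes explicit the familiar
fact that the Whittaker coefficient factors through this averaging.

\sssec{}

The idea of trivializing local systems at $x$ appears in \cite[Sect. 1.6.2]{FR}, in the restricted setting, where the
resulting space is a union of affine formal schemes. In the de Rham setting this space is not affine. Our observation is that
finitely many perfect complexes still detect boundedness on it, in the spirit of \cite{Bei} and \cite{BV}, and that
these complexes can be absorbed into the compact object $\CF$. This is what makes the local mechanism sufficient.

The boundedness of compact D-modules is \cite[Proposition 2.1.1]{GR}. The proof there uses pro-D-modules and the
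generalized $b$-function lemma of \cite{Ra}; we give a different one.

\sssec{}

The paper \cite{GR} also compares several forms of the geometric Langlands conjecture and studies Hecke eigensheaves.
We do not address those results, and our method does not recover the precise t-exactness theorem of \cite{FR}.

\ssec{Contents}

\sssec{}

In \secref{s:functor} we recall the definitions and state the de Rham theorem, which is proved in \secref{s:proof}.
Sects. \ref{s:Betti} and \ref{s:proof Betti} do the same in the Betti setting.

\sssec{Notations and conventions}

We write $\CHom$ for the complex of morphisms. An object is \emph{bounded below} if it lies in cohomological degrees $\geq n$
for some $n$; on a non-quasi-compact stack, one $n$ must work everywhere. The t-structure on D-modules is normalized so that
$f^![-r]$ is t-exact when $f$ is smooth of relative dimension $r$. A \emph{chart} of a stack is an affine scheme of finite type
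with a smooth map to it. A complex of D-modules is \emph{coherent} (resp., \emph{holonomic}) if on every chart it is bounded with coherent
(resp., holonomic) cohomology.

For a function $f$, we write $\exp(f)\cdot(-)$ for the t-exact functor of tensoring with the rank one connection $(\CO,d+df)$.
We write $\on{C}(\CY,-):=\CHom(\underline{k}_\CY,-)$ for de Rham cohomology. The letter $V$ always denotes an irreducible
representation of $\cG$.

The constructions below commute with extension of the ground field, and boundedness can be checked after such an extension.
We therefore take $k$ algebraically closed, and fix $x\in X(k)$.

\section{The Langlands functor (de Rham context)} \label{s:functor}

This section recalls what is needed to formulate the theorem. The definitions are those of \cite[Sect. 1]{GR}.

\ssec{The two categories}

\sssec{} \label{sss:generators}

The category $\Dhalf$ consists of D-modules twisted by the $\mu_2$-gerbe of square roots of the determinant line bundle.
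We fix a square root of $\omega_X$. It trivializes this gerbe \cite[Sect. 4]{BD}, and so identifies $\Dhalf$ with $\Dmod(\Bun_G)$,
compatibly with the t-structures.

By \cite[Theorems 0.1.2 and 0.2.5]{DG1}, this category is compactly generated by objects $j_!(\CF_U)$. Here
$j:U\hookrightarrow \Bun_G$ is a quasi-compact open for which $j^*$ has a left adjoint $j_!$, and $\CF_U\in\Dmod(U)$ is compact.

\sssec{} \label{sss:LS}

The derived stack $\LS_\cG$ of $\cG$-bundles with connection is quasi-compact, and the forgetful map $\LS_\cG\to\Bun_\cG$ is affine.
The category $\QCoh(\LS_\cG)$ is compactly generated, and its compact objects are the perfect complexes; see \cite[Sect. 10]{AG}.
Let $\CE_V$ be the vector bundle associated with $V$ and the fiber at $x$ of the universal local system.

The \emph{spectral action} \cite[Corollary 4.5.5]{Ga} is an action $\star$ of $\QCoh(\LS_\cG)$ on $\Dhalf$ by continuous functors.
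Under it, $\CE_V$ acts as the Hecke functor $H_V$ at $x$.

\ssec{The coarse functor}

\sssec{}

Let $B=TN$ be a Borel subgroup, and $\rho$ the half-sum of the positive coroots. We denote by $\Bun_N$ the stack of $B$-bundles
whose induced $T$-bundle is identified with $\rho(\omega_X)$. It is smooth and of finite type, and comes with maps
$$\Bun_G\overset{\fp}\longleftarrow \Bun_N\overset{\chi}\longrightarrow \BG_a.$$
Here $\chi$ is the sum, over the simple roots, of the extension classes in $H^1(X,\omega_X)=k$.
The \emph{vacuum Poincar\'e object} is the compact holonomic object
$$\Poinc:=\fp_!\bigl(\exp(\chi)\cdot \underline{k}_{\Bun_N}\bigr).$$
It corepresents the Whittaker coefficient:
\begin{equation} \label{e:coeff}
\CHom(\Poinc,\CF)\simeq \on{C}\bigl(\Bun_N,\exp(-\chi)\cdot \fp^!(\CF)\bigr).
\end{equation}

\sssec{}

By definition, $\Lc$ is the right adjoint of the functor $\CM\mapsto \CM\star\Poinc$. If $\CQ$ is a perfect complex, then
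$\CQ^\vee\star(-)$ is both left and right adjoint to $\CQ\star(-)$. Hence $\CQ\star(-)$ preserves compactness, and
\begin{equation} \label{e:adj}
\begin{aligned}
\CHom(\CE_V,\CQ\otimes \Lc(\CF))&\simeq \CHom((\CQ^\vee\otimes\CE_V)\star\Poinc,\CF)\\
&\simeq \CHom(H_V(\Poinc),\CQ\star\CF).
\end{aligned}
\end{equation}

\ssec{Statement of the main result}

\begin{thm}[{\cite[Theorem 1.6.2]{GR}}] \label{t:main}
If $\CF\in\Dhalf$ is compact, then $\Lc(\CF)\in\QCoh(\LS_\cG)$ is bounded below.
\end{thm}

\sssec{}

The functor $\Psi:\IndCoh_\Nilp(\LS_\cG)\to\QCoh(\LS_\cG)$ restricts to an equivalence between the subcategories of objects
bounded below \cite[Proposition 4.4.5]{AG}. So we can lift $\Lc$ uniquely on compact objects and then extend by colimits:

\begin{cor} \label{c:main}
There is a unique continuous functor
$$\BL_G:\Dhalf\to\IndCoh_\Nilp(\LS_\cG),$$
equipped with an isomorphism $\Psi\circ\BL_G\simeq\Lc$, whose values on compact objects are bounded below.
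\end{cor}

\section{Proof of \thmref{t:main}} \label{s:proof}

\ssec{Strategy of the proof}

We will prove three independent propositions.

\begin{prop} \label{p:uniform}
There is an integer $c$ such that $H_V(\Poinc)$ lies in degrees $\leq c$ for all $V$.
\end{prop}

\begin{prop} \label{p:compact}
Every compact object of $\Dhalf$ is bounded below.
\end{prop}

\begin{prop} \label{p:criterion}
Let $\CM\in\QCoh(\LS_\cG)$. Suppose that for every perfect $\CQ$ the complex $\bigoplus_V\CHom(\CE_V,\CQ\otimes\CM)$
is bounded below. Then $\CM$ is bounded below.
\end{prop}

\sssec{} \label{sss:deduction}

These imply the theorem. Let $\CF$ be compact and $\CQ$ perfect. Then $\CQ\star\CF$ is compact, so by \propref{p:compact} it lies
in degrees $\geq n$ for some $n$. By \propref{p:uniform}, the complex \eqref{e:adj} lies in degrees $\geq n-c$ for every $V$.
Hence \propref{p:criterion} applies to $\CM=\Lc(\CF)$.

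\qed[\thmref{t:main}]

\begin{rem}
The same argument shows that the amplitude of $\Lc$ is bounded on the left, which is \cite[Theorem 2.1.2]{GR}.

Indeed, the spectral action is induced by a localization $\Rep(\cG)_\Ran\to\QCoh(\LS_\cG)$ that preserves compactness
\cite[Sect. 4.3]{Ga}. So a perfect $\CQ$ is obtained by finitely many cones, shifts and retracts from images of the
standard compact generators of $\Rep(\cG)_\Ran$. Such a generator acts by applying a Hecke functor over some $X^I$, tensoring with a
coherent D-module on $X^I$, and integrating over $X^I$. These operations have bounded amplitude, hence so does $\CQ\star(-)$.
Therefore \secref{sss:deduction} applies to every $\CF$ that is bounded below. If no single bound worked for all $\CF$ in degrees
$\geq 0$, a direct sum of counterexamples would contradict this.
\end{rem}

\ssec{Proof of \propref{p:criterion}}

\sssec{}

Let $\pi:Z\to\LS_\cG$ be the $\cG$-torsor of trivializations at $x$. Since $\pi_*(\CO_Z)\simeq\bigoplus_V V\otimes\CE_V^\vee$,
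for any $\CM'\in\QCoh(\LS_\cG)$ we have
\begin{equation} \label{e:Peter-Weyl}
\Gamma(Z,\pi^*\CM')\simeq\bigoplus_V V\otimes\CHom(\CE_V,\CM').
\end{equation}
So the hypothesis says that $\Gamma(Z,\CQ'\otimes\pi^*\CM)$ is bounded below when $\CQ'=\pi^*\CQ$. As $\pi$ is affine, the objects
$\pi^*\CQ$ compactly generate $\QCoh(Z)$. Every perfect complex on $Z$ is therefore obtained from them by finitely many cones and retracts.
Thus $\Gamma(Z,\CQ'\otimes\pi^*\CM)$ is bounded below for \emph{every} perfect $\CQ'$ on $Z$.

\sssec{}

Choose a quasi-compact open $U\subset\Bun_\cG$ containing the image of $\LS_\cG$. Let $U_m$ classify bundles in $U$ with a
trivialization along the divisor $m\cdot x$. It is standard that $U_m$ is a quasi-projective scheme for $m\gg0$
(cf. \cite[Lemma 3.1]{Va}). Fix such an $m$ and a locally closed embedding $U_m\hookrightarrow\BP^n$.

In characteristic $0$, a trivialization at $x$ of a bundle with connection extends uniquely to a horizontal trivialization on the
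formal disc. This gives a map $Z\to U_m$ over $U$. It is affine, because $Z$ and $U_m$ are both affine over $U$.
Let $f:Z\to\BP^n$ be the composite.

\sssec{}

By Beilinson's resolution of the diagonal \cite{Bei}, the object $f_*\pi^*\CM$ has a finite filtration with subquotients
$$\Gamma\bigl(Z,f^*\CO(-i)\otimes\pi^*\CM\bigr)\otimes\Omega^i_{\BP^n}(i)[i],\qquad 0\leq i\leq n.$$
Hence it is bounded below. Now $f$ is an affine map followed by an open embedding $j$. Direct image along an affine map is t-exact
and conservative, and $j^*j_*\simeq\on{Id}$. So $\pi^*\CM$ is bounded below. Since $\pi$ is faithfully flat, so is $\CM$.

\qed[\propref{p:criterion}]

\ssec{Proof of \propref{p:compact}}

It suffices to treat a generator $\CF=j_!(\CF_U)$ from \secref{sss:generators}. We will show that its Verdier dual is bounded above,
and that Verdier duality on $\Bun_G$ turns upper bounds into lower bounds.

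\sssec{}

We use the following facts about a stack $\CY$ of finite type with affine diagonal \cite[Theorem 1.4.2, Sects. 7--8]{DG2}.
The functor $\Gamma(\CY,-)$ on $\QCoh(\CY)$ has finite cohomological dimension. The category $\Dmod(\CY)$ is compactly generated,
and its compact objects are coherent. Verdier duality $\BD$ is an involutive anti-equivalence on coherent objects, computed
on charts.

\sssec{}

Let $U'\supset U$ be a quasi-compact open. The restriction $\CF|_{U'}$ corepresents $\CN\mapsto\CHom(\CF_U,\CN|_U)$, so it is compact.
Hence $\CF$ is coherent. For a coherent $\CN$ on $U'$ we have
$$\CHom(\CN,\BD\CF|_{U'})\simeq\CHom(\CF|_{U'},\BD\CN)\simeq\CHom(\CF_U,\BD\CN|_U)\simeq\CHom(\CN|_U,\BD\CF_U).$$
Thus the natural map $\BD\CF\to j_*(\BD\CF_U)$ is an isomorphism.

On a chart $S$ of $\Bun_G$, the functor $j_*$ is computed by quasi-coherent cohomology on $S\times_{\Bun_G}U$. This scheme is affine
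over $U$, so its cohomological dimension is at most that of $U$, whatever $S$ is. Since $\BD\CF_U$ is bounded, $\BD\CF$ lies in
degrees $\leq a$ for some $a$.

\sssec{}

For a connected chart $S$, consider the closed conical subset
$$T_S:=S\times_{\Bun_G}T^*(\Bun_G)\subset T^*S$$
and the Hitchin map $T_S\to\BA^h$, where $h$ is the dimension of the Hitchin base. The zero fiber is the pullback of the global nilpotent
cone, and has dimension $\leq\dim S$; see \cite{Gi} and \cite[Sect. 2.10]{BD}.\footnote{The argument applies to any genus and any
reductive $G$. A nilpotent Higgs field is killed by the codifferential of $\Bun_B\to\Bun_G$ at some $B$-reduction. By generic smoothness,
such covectors lie in a countable union of conormal bundles.} Every irreducible component of $T_S$ is closed and conical, and so meets the
zero fiber. Therefore $\dim T_S\leq\dim S+h$.

\sssec{}

If $\CN$ is a coherent D-module on $S$ in degree $0$, then $\mathcal{E}xt^i_{D_S}(\CN,D_S)=0$ for $i$ less than the codimension in $T^*S$ of
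the singular support $\on{SS}(\CN)$ \cite[Theorem 2.6.7]{HTT}. That is, $\BD\CN$ lies in degrees $\geq\dim S-\dim\on{SS}(\CN)$.
When $\CN$ comes from $\Bun_G$ we have $\on{SS}(\CN)\subset T_S$, so $\BD\CN$ lies in degrees $\geq-h$.

Applying this to the cohomology sheaves of $\BD\CF$, we find that $\CF\simeq\BD\BD\CF$ lies in degrees $\geq-a-h$.

\qed[\propref{p:compact}]

\ssec{The Casselman--Shalika formula} \label{ss:CS}

This subsection recalls the local result that is needed for \propref{p:uniform}.

\sssec{}

Choose a coordinate $t$ at $x$, and put $K:=G\qqart$ and $\Gr_G:=G\ppart/K$. Let $I^0\subset K$ be the preimage of $N\subset G$. Set
$$J:=t^{-\rho}I^0t^{\rho},\qquad J_N:=J\cap N\ppart,\qquad K':=J\cap K,$$
where $t^\rho$ acts through the adjoint group. Let $\psi:J\simeq I^0\to N\to\BG_a$ be the character given by the sum of the simple root
coordinates. On $J_N$ it is the sum of the residues of these coordinates.

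In the Iwahori decomposition $J=J_N\cdot(J\cap B^-\ppart)$, the second factor lies in $K$ and is killed by $\psi$. It follows that
\begin{equation} \label{e:orbit}
J/K'\simeq J_N/N\qqart \quad\text{and}\quad \psi|_{K'}=0.
\end{equation}

\sssec{}

Let $\lambda$ be a dominant coweight, and $\IC_\lambda$ the intersection cohomology D-module of $\overline{Kt^\lambda K/K}$. The orbit
$$j_\lambda:O_\lambda:=Jt^\lambda K/K\hookrightarrow\Gr_G$$
is an affine space, say of dimension $d_\lambda$. Since $\lambda$ is dominant, $\psi$ vanishes on the stabilizer of $t^\lambda K$. So it defines a
$K'$-invariant function $\psi_\lambda$ on $O_\lambda$. Put
$$\CW_\lambda:=(j_\lambda)_*\bigl(\exp(-\psi_\lambda)\cdot\omega_{O_\lambda}\bigr)[-d_\lambda],$$
where $\omega$ denotes the dualizing complex.

\begin{thm}[{\cite[Sect. 2.2]{ABBGM}}] \label{t:CS}
The extension defining $\CW_\lambda$ is clean, i.e., it coincides with the $!$-extension. Moreover, there is an isomorphism
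$\CW_0\star\IC_\lambda\simeq\CW_\lambda$, where $\star$ denotes convolution.
\end{thm}

This is the Iwahori--Whittaker form of the geometric Casselman--Shalika formula of \cite{FGV}; see also \cite{BGMRR}.
In \cite{ABBGM} it is stated for holonomic D-modules over $\BC$, for $G$ with connected center, and with a conjugate of $(J,\psi)$.
The form above follows: all the objects are defined over $\BQ$, and each reduced connected component of $\Gr_G$ maps isomorphically onto one of
$\Gr_{G_{\on{ad}}}$, compatibly with orbits and convolution.

\ssec{Proof of \propref{p:uniform}}

The idea is that the Whittaker coefficient factors through convolution with $\CW_0$. By \thmref{t:CS}, a Hecke functor followed by this
convolution is a smooth pullback followed by a $!$-direct image along an affine map.

\sssec{}

Trivialize $\rho(\omega_X)$ on the formal disc at $x$ by means of $(dt)^{1/2}$. Let $\hBun_G$ and $\hBun_N$ classify points of $\Bun_G$ and
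$\Bun_N$ together with a trivialization on that disc (in the second case, one inducing the chosen trivialization of $\rho(\omega_X)$).
The groups $G\ppart$ and $N\ppart$ act on them on the right by regluing. With a suitable choice of sign for $H^1(X,\omega_X)\simeq k$, we have
\begin{equation} \label{e:residue}
\chi(yn)=\chi(y)+\psi(n),\qquad y\in\hBun_N,\ n\in J_N.
\end{equation}

\sssec{}

Put $\CY:=\hBun_G/K'$. This stack is smooth over $\Bun_G$ of relative dimension $\nu:=\dim(K/K')$. Consider the correspondence
$$\CY\overset{b}\longleftarrow\CH:=\hBun_G\times^{K'}\Gr_G\overset{a}\longrightarrow\Bun_G,\qquad b(y,g)=y,\quad a(y,g)=yg.$$
Let $\CW$ be a $K'$-equivariant holonomic complex on $\Gr_G$ with support of finite type, and let $\widetilde\CW$ be its $!$-pullback along
$\CH\to K'\backslash\Gr_G$. For a holonomic $\CF$ on $\Bun_G$, set
$$\CW\star\CF:=b_*\bigl(\widetilde\CW\overset{!}\otimes a^!\CF\bigr)\in\Dmod(\CY).$$
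The same formula with $K$ in place of $K'$ defines the endofunctors $\IC_\lambda\star(-)$ of $\Dmod(\Bun_G)$. Convolution is associative, so
\thmref{t:CS} gives
\begin{equation} \label{e:assoc}
\CW_0\star(\IC_\lambda\star\CF)\simeq\CW_\lambda\star\CF.
\end{equation}

The functors $\IC_\lambda\star(-)$ are the Hecke functors $H_V$.\footnote{The trivialization of the gerbe is harmless here. It can change the
kernel of $H_V$ only by a $\mu_2$-torsor on the open stratum of its support. That stratum is fibered over $\Bun_G$ with simply connected
fibers $Kt^\lambda K/K$. So at worst the output of $H_V$ is tensored with a rank one local system, which does not affect degrees. Likewise,
every $\mu_2$-torsor on $\Bun_N$ is trivial.} The right adjoint of $\IC_\lambda\star(-)$ is $\IC_{-w_0(\lambda)}\star(-)$.

\sssec{}

Since $N\qqart\subset K'$, the map $\fp$ lifts to a map $\widetilde\fp:\Bun_N\to\CY$. The next two lemmas are proved in
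Sects. \ref{ss:Artin} and \ref{ss:factor}.

\begin{lem} \label{l:Artin}
If $\CF$ is holonomic and lies in degrees $\geq0$, then $\CW_\lambda\star\CF$ lies in degrees $\geq-\nu$ for every dominant $\lambda$.
\end{lem}

\begin{lem} \label{l:factor}
For holonomic $\CF$, we have
$$\CHom(\Poinc,\CF)\simeq\on{C}\bigl(\Bun_N,\exp(-\chi)\cdot\widetilde\fp^{\,!}(\CW_0\star\CF)\bigr)[-d_0].$$
\end{lem}

\sssec{}

Let us deduce the proposition. The map $\widetilde\fp$ is representable and its source is of finite type, so its fibers have dimension $\leq r$ for
some $r$. Thus $\widetilde\fp^{\,!}[-r]$ is left t-exact on holonomic complexes. The functor $\on{C}(\Bun_N,-)[-\dim\Bun_N]$ is also left t-exact,
since $\underline{k}_{\Bun_N}$ lies in degree $\dim\Bun_N$. Put
$$c:=\nu+r+\dim\Bun_N-d_0.$$

Let $\CF$ be holonomic and in degrees $\geq0$. \lemref{l:factor}, applied to $\IC_\lambda\star\CF$, together with \eqref{e:assoc} and
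\lemref{l:Artin}, shows that
$$\CHom(\Poinc,\IC_\lambda\star\CF)\simeq\on{C}\bigl(\Bun_N,\exp(-\chi)\cdot\widetilde\fp^{\,!}(\CW_\lambda\star\CF)\bigr)[-d_0]\in\Vect^{\geq-c}$$
for all $\lambda$. By adjunction, $\CHom(H_V(\Poinc),\CF)\in\Vect^{\geq-c}$ for all $V$.

The object $H_V(\Poinc)$ is holonomic, so we may take $\CF=\bigl(\tau^{>c}H_V(\Poinc)\bigr)[c+1]$. We find that the canonical map
$H_V(\Poinc)\to\tau^{>c}H_V(\Poinc)$ is zero. Hence its target is zero.

\qed[\propref{p:uniform}]

\ssec{Proof of \lemref{l:Artin}} \label{ss:Artin}

\sssec{}

Let $a_\lambda$ and $b_\lambda$ be the restrictions of $a$ and $b$ to $\CH_\lambda:=\hBun_G\times^{K'}O_\lambda$. We regard $\psi_\lambda$ as a
function on $\CH_\lambda$. The map $b_\lambda$ is a fibration with fiber $O_\lambda$. So it is affine, and smooth of relative dimension $d_\lambda$.

The change of variables $(y,g)\mapsto(yg,g)$ exhibits $a$ as the fibration with fiber $K'\backslash G\ppart$ associated with the $K$-torsor
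$\hBun_G\to\Bun_G$. In particular, $a_\lambda$ is a fibration with the smooth fiber $K'\backslash Jt^\lambda K$. Its relative dimension is
$\dim\CH_\lambda-\dim\Bun_G=d_\lambda+\nu$.

\sssec{}

In these coordinates, $\widetilde\CW_\lambda\overset{!}\otimes a^!\CF$ is, smooth-locally on $\Bun_G$, the external product of $\CF$ with the
D-module on the fiber that corresponds to $\CW_\lambda$. External products commute with $!$- and $*$-extensions. So, by \thmref{t:CS}, this object
is a clean extension from $\CH_\lambda$. Since $b$ is proper on the closure of $\CH_\lambda$, we obtain
\begin{equation} \label{e:two formulas}
\CW_\lambda\star\CF\simeq(b_\lambda)_*\bigl(\exp(-\psi_\lambda)\cdot a_\lambda^!\CF\bigr)[-d_\lambda]
\simeq(b_\lambda)_!\bigl(\exp(-\psi_\lambda)\cdot a_\lambda^!\CF\bigr)[-d_\lambda].
\end{equation}

The functor $a_\lambda^![-d_\lambda-\nu]$ is t-exact, so $a_\lambda^!\CF[-d_\lambda]$ lies in degrees $\geq-\nu$. Since $b_\lambda$ is affine,
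$(b_\lambda)_!$ is left t-exact on holonomic complexes (Artin vanishing). The second formula in \eqref{e:two formulas} now gives the lemma.

\qed[\lemref{l:Artin}]

\ssec{Proof of \lemref{l:factor}} \label{ss:factor}

By \eqref{e:orbit}, we have $O_0\simeq J_N/N\qqart$. Hence
$$\CH_N:=\Bun_N\times_\CY\CH_0\simeq\hBun_N\times^{N\qqart}\bigl(J_N/N\qqart\bigr).$$
This stack has two maps to $\Bun_N$, namely $b_N(y,n)=y$ and $a_N(y,n)=yn$. Both are fibrations in affine spaces of dimension $d_0$.
The pullback of $a_0$ to $\CH_N$ is $\fp\circ a_N$, and \eqref{e:residue} says that $\chi\circ a_N=\chi\circ b_N+\psi_0$.

By the first formula in \eqref{e:two formulas}, base change and the projection formula, the right-hand side in the lemma is therefore
$$\on{C}\Bigl(\CH_N,a_N^!\bigl(\exp(-\chi)\cdot\fp^!\CF\bigr)\Bigr)[-2d_0].$$
As the fibers of $a_N$ are affine spaces, $(a_N)_*a_N^![-2d_0]\simeq\on{Id}$. What remains is the right-hand side of \eqref{e:coeff}.

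\qed[\lemref{l:factor}]

\section{The Langlands functor (Betti context)} \label{s:Betti}

From now on $k=\BC$, and sheaves have coefficients in a field $\sfe$ of characteristic $0$. The definitions are those of \cite[Sect. 3]{GR}.

\ssec{The coarse functor}

\sssec{} \label{sss:Betti cat}

Let $\bS$ be the category of all half-twisted sheaves on $\Bun_G$ in the classical topology. Let $\bi:\bN\hookrightarrow\bS$ be the full subcategory
of sheaves with nilpotent singular support. The functor $\bi$ has a left adjoint $\bi^L$. The category $\bN$ is compactly generated by the objects
$\bi^L(\delta_y)$, where $\delta_y:=y_!(\sfe)$ for a point $y:\on{pt}\to\Bun_G$ \cite[Sect. 18.2.6, Proposition G.3.5]{AGKRRV}.

The Hecke functors preserve $\bN$, and there they extend to an action $\star$ of $\QCoh(\LS^\Betti_\cG)$ \cite{NY}. The stack $\LS^\Betti_\cG$ is the
quotient by $\cG$ of the \emph{affine} derived scheme $Z^\Betti$ of local systems trivialized at $x$.

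\sssec{} \label{sss:Poinc Betti}

The map $\fp$ factors through $\Bun_N/T$, and the $!$-direct image of $\exp(\chi)\cdot\underline{k}$ to this quotient has regular singularities.
The Betti Poincar\'e sheaf $\Poinc^\Betti\in\bS$ is defined in \cite[Sect. 3.3]{GR} by writing down the corresponding constructible complex, which
makes sense over $\BQ$, and taking its $!$-direct image to $\Bun_G$. Thus $\Poinc^\Betti$ is constructible and defined over $\BQ$, and for $\sfe=\BC$
it corresponds to $\Poinc$ under Riemann--Hilbert.

The functor
$$\LcB:\bN\to\QCoh(\LS^\Betti_\cG)$$
is the right adjoint of $\CM\mapsto\CM\star\bi^L(\Poinc^\Betti)$.

\ssec{Statement of the result}

\begin{thm}[{\cite[Theorem 3.4.4]{GR}}] \label{t:Betti}
If $\CF\in\bN$ is compact, then $\LcB(\CF)$ is bounded below.
\end{thm}

As in Corollary \ref{c:main}, this yields the functor $\BL^\Betti_G:\bN\to\IndCoh_\Nilp(\LS^\Betti_\cG)$.

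\section{Proof of \thmref{t:Betti}} \label{s:proof Betti}

\ssec{Strategy of the proof}

\sssec{} \label{sss:perverse}

On each chart of $\Bun_G$, all objects of $\bN$ are locally constant along the strata of one algebraic Whitney stratification. So the usual
condition on $!$-restrictions to strata defines the subcategory $\bN^{\geq n}$ of objects in perverse degrees $\geq n$; see \cite[Chapter X]{KS}.
It is stable under extensions, retracts and filtered colimits. If $\CA$ is constructible and in perverse degrees $\leq c$, and
$\CF\in\bN^{\geq n}$, then $\CHom(\CA,\CF)$ lies in degrees $\geq n-c$.

The theorem follows from the next two propositions, since the objects $\bi^L(\delta_y)$ are compact generators.

\begin{prop} \label{p:Betti ampl}
The functor $\LcB$ sends $\bN^{\geq0}$ to $\QCoh(\LS^\Betti_\cG)^{\geq-c}$, with $c$ as in \propref{p:uniform}.
\end{prop}

\begin{prop} \label{p:Betti compact}
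The objects $\bi^L(\delta_y)$ are bounded below.
\end{prop}

\ssec{Proof of \propref{p:Betti ampl}}

Hecke functors commute with Riemann--Hilbert and with extension of coefficients. So, by \secref{sss:Poinc Betti} and \propref{p:uniform}, the
constructible complexes $H_V(\Poinc^\Betti)$ lie in perverse degrees $\leq c$. For $\CF\in\bN^{\geq0}$, the complex
$$\CHom(\CE_V,\LcB(\CF))\simeq\CHom(\Poinc^\Betti,H_{V^*}(\CF))\simeq\CHom(H_V(\Poinc^\Betti),\CF)$$
therefore lies in degrees $\geq-c$. By \eqref{e:Peter-Weyl}, the same holds for the global sections of the pullback of $\LcB(\CF)$ to $Z^\Betti$.
This suffices, since $Z^\Betti$ is affine.

\qed[\propref{p:Betti ampl}]

\ssec{Proof of \propref{p:Betti compact}}

We first bound the fibers of $\bi^L(\delta_y)$ over the coarse moduli space of local systems. The way the projector is used for this is taken from
\cite[Sects. 4.3--4.4]{GR}.

\sssec{}

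Suppose first that $\sfe$ is algebraically closed. Let $\bN_{\on{c}}\subset\bS_{\on{c}}$ be the ind-constructible versions of $\bN\subset\bS$. This
embedding is t-exact for the perverse t-structures. On a chart, the perverse cohomology sheaves of an object of $\bN_{\on{c}}$ are by definition filtered colimits of
perverse sheaves with nilpotent singular support \cite[Sect. E.5]{AGKRRV}. So the forgetful functor $\oblv:\bS_{\on{c}}\to\bS$ sends
$\bN_{\on{c}}^{\geq0}$ to $\bN^{\geq0}$.

We use the following properties of the Beilinson projector $\sP$ of \cite[Sect. 15.4.5]{AGKRRV}. It is an integral Hecke functor, and acts on both
$\bS_{\on{c}}$ and $\bS$, compatibly with $\oblv$.

\begin{itemize}

\item[(a)] On $\bS_{\on{c}}$, the functor $\sP$ is the right adjoint of the embedding of $\bN_{\on{c}}$
\cite[Theorem 16.4.10, Proposition 17.2.3]{AGKRRV}.

\item[(b)] On $\bS$, the functor $\bi\circ\bi^L$ is also an integral Hecke functor \cite[Corollary 18.2.9]{AGKRRV}, and so commutes with $\sP$.

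\item[(c)] On $\bN$, the functor $\sP$ is the action of $\bigoplus_z\Gamma_z(\CO)$ \cite[Sects. 0.5 and 18.3]{AGKRRV}. Here $z$ runs over the closed
points of $\on{Spec}H^0(\LS^\Betti_\cG,\CO)$, and $\Gamma_z$ is local cohomology along the fiber of $\LS^\Betti_\cG$ over $z$.

\end{itemize}

\sssec{} \label{sss:Koszul}

Choose $n$ generators of the algebra $H^0(\LS^\Betti_\cG,\CO)$, defined over $\BQ$, and let $q:\LS^\Betti_\cG\to\BA^n$ be the resulting map. Let $\CK$ be
the pullback along $q$ of the skyscraper at an $\sfe$-point of $\BA^n$. It is supported over at most one point $z$, so
$\CK\otimes\bigoplus_z\Gamma_z(\CO)\simeq\CK$. Regard $\delta_y$ as an object of $\bS_{\on{c}}$. Using (c), (b) and (a) in turn, we get
$$\CK\star\bi^L\oblv(\delta_y)\simeq\CK\star\sP\,\bi^L\oblv(\delta_y)\simeq\CK\star\bi^L\oblv(\sP\delta_y)\simeq\CK\star\oblv(\sP\delta_y).$$

The map $y$ is affine, so $\delta_y$ lies in perverse degrees $\geq0$ by Artin vanishing. By (a), so does $\sP\delta_y$. By the Koszul resolution,
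$\CK$ is a finite extension of objects $\CO[i]$ with $0\leq i\leq n$. Hence $\CK\star\bi^L(\delta_y)\in\bN^{\geq-n}$.

\sssec{}

Now let $\sfe$ be arbitrary, and let $R$ be the ring of functions on $\BA^n_\sfe$. Consider the class of $R$-modules $M$ such that
$$q^*(M)\star\bi^L(\delta_y)\in\bN^{\geq-n}.$$
It is stable under extensions, direct summands and filtered colimits. The functor $\bi^L$ and the action $\star$ commute with extension of coefficients.
So \secref{sss:Koszul}, applied with coefficients in the algebraic closure of a residue field $\kappa$ of $R$, shows that the class contains this algebraic
closure, and hence its summand $\kappa$.

Every injective $R$-module is a filtered union of finite extensions of residue fields, and so belongs to the class. Since $R$ has a finite injective
resolution, $R$ belongs to it as well. That is, $\bi^L(\delta_y)\in\bN^{\geq-n}$.

\qed[\propref{p:Betti compact}]

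\begin{thebibliography}{AGKRRV}

\bibitem[ABBGM]{ABBGM} S.~Arkhipov, R.~Bezrukavnikov, A.~Braverman, D.~Gaitsgory and I.~Mirkovi\'c,
{\it Modules over the small quantum group and semi-infinite flag manifold}, Transform. Groups {\bf 10} (2005), 279--362.

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, {\it Singular support of coherent sheaves and the geometric Langlands conjecture},
Selecta Math. (N.S.) {\bf 21} (2015), 1--199.

\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky,
{\it The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem[Bei]{Bei} A.~Beilinson, {\it Coherent sheaves on $\BP^n$ and problems of linear algebra}, Funct. Anal. Appl. {\bf 12} (1978), 214--216.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, {\it Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

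\bibitem[BBM]{BBM} R.~Bezrukavnikov, A.~Braverman and I.~Mirkovi\'c, {\it Some results about geometric Whittaker model},
Adv. Math. {\bf 186} (2004), 143--152.

\bibitem[BGMRR]{BGMRR} R.~Bezrukavnikov, D.~Gaitsgory, I.~Mirkovi\'c, S.~Riche and L.~Rider,
{\it An Iwahori-Whittaker model for the Satake category}, J. \'Ec. polytech. Math. {\bf 6} (2019), 707--735.

\bibitem[BV]{BV} A.~Bondal and M.~Van den Bergh, {\it Generators and representability of functors in commutative and noncommutative geometry},
Mosc. Math. J. {\bf 3} (2003), 1--36.

\bibitem[DG1]{DG1} V.~Drinfeld and D.~Gaitsgory, {\it Compact generation of the category of D-modules on the stack of $G$-bundles on a curve},
Camb. J. Math. {\bf 3} (2015), 19--125.

\bibitem[DG2]{DG2} V.~Drinfeld and D.~Gaitsgory, {\it On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. {\bf 23} (2013), 149--294.

\bibitem[FR]{FR} J.~F\ae rgeman and S.~Raskin, {\it Non-vanishing of geometric Whittaker coefficients for reductive groups}, arXiv:2207.02955.

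\bibitem[FGV]{FGV} E.~Frenkel, D.~Gaitsgory and K.~Vilonen, {\it Whittaker patterns in the geometry of moduli spaces of bundles on curves},
Ann. of Math. (2) {\bf 153} (2001), 699--748.

\bibitem[Ga]{Ga} D.~Gaitsgory, {\it Outline of the proof of the geometric Langlands conjecture for $GL_2$}, Ast\'erisque {\bf 370} (2015), 1--112.

\bibitem[GR]{GR} D.~Gaitsgory and S.~Raskin, {\it Proof of the geometric Langlands conjecture I: construction of the functor}, arXiv:2405.03599.

\bibitem[Gi]{Gi} V.~Ginzburg, {\it The global nilpotent variety is Lagrangian}, Duke Math. J. {\bf 109} (2001), 511--519.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, {\it D-modules, perverse sheaves, and representation theory},
Progr. Math. {\bf 236}, Birkh\"auser, 2008.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, {\it Sheaves on manifolds}, Grundlehren Math. Wiss. {\bf 292}, Springer, 1990.

\bibitem[Lin]{Lin} K.~Lin, {\it Poincar\'e series and miraculous duality}, arXiv:2211.05282.

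\bibitem[NT]{NT} D.~Nadler and J.~Taylor, {\it The Whittaker functional is a shifted microstalk}, Transform. Groups (2024).

\bibitem[NY]{NY} D.~Nadler and Z.~Yun, {\it Spectral action in Betti geometric Langlands}, Israel J. Math. {\bf 232} (2019), 299--349.

\bibitem[Ra]{Ra} S.~Raskin, {\it A generalization of the $b$-function lemma}, Compos. Math. {\bf 157} (2021), 2199--2214.

\bibitem[Ta]{Ta} J.~Taylor, {\it The tilting property of Whittaker averaged central sheaves}, arXiv:2606.25387.

\bibitem[Va]{Va} Y.~Varshavsky, {\it Moduli spaces of principal $F$-bundles}, Selecta Math. (N.S.) {\bf 10} (2004), 131--166.

\end{thebibliography}

\end{document}
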